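\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }
{\hfill \ \rule{0.5em}{0.5em}}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fr}{\mathbb{F}_r}

\title{On the independence and chromatic numbers of finite Euclidean graphs in even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q$ be a nondegenerate quadratic form on $\fq^d$ with $q$ odd. By the Iosevich--Rudnev theorem, a set of more than $2q^{(d+1)/2}$ points determines every nonzero $Q$-distance. The exponent is known to be sharp for odd $d$. We prove that it is also sharp for every even $d$: if $q$ is a square and $Q$ is elliptic, then some set of $q^{(d+1)/2}$ points misses a nonzero distance. The chromatic number of the distance graph then lies between $\frac12 q^{(d-1)/2}$ and $q^{(d-1)/2}$. We obtain weaker bounds for other proper prime powers. For hyperbolic forms, which include the sum of squares when $q$ is a square, we show that no subspace over $\mathbb{F}_{\sqrt q}$ gives such an example when $q \geq 121$.
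\end{abstract}

\section{Introduction}

Let $q$ be an odd prime power, let $Q$ be a nondegenerate quadratic form on $\fq^d$, and let $t \in \fq^*$. The \emph{finite Euclidean graph} $D(Q,t)$ has vertex set $\fq^d$, with $x$ adjacent to $y$ when $Q(x-y)=t$. Its independent sets are the sets that \emph{miss the distance} $t$.

For even $d$ there are two forms up to equivalence. The form is \emph{hyperbolic} if it vanishes on a subspace of dimension $d/2$, and \emph{elliptic} otherwise. The sum of squares is elliptic exactly when $d \equiv 2$ and $q \equiv 3 \pmod 4$. Since $Q$ and $t^{-1}Q$ have the same type, the graph $D(Q,t)$ depends, up to isomorphism, only on $d$, $q$, and the type. We write $D^+_{d,q}$ in the hyperbolic case and $D^-_{d,q}$ in the elliptic case.

\medskip

The spectra of these graphs were studied by Medrano, Myers, Stark, and Terras \cite{mmst}, and for general forms by Bannai, Shimabukuro, and Tanaka \cite{bst}. The graphs are central to the Erd\H{o}s--Falconer distance problem over finite fields. The basic result there is due to Iosevich and Rudnev \cite{ir}. It was stated for the sum of squares, but the argument applies to every nondegenerate form. For even $d$ it gives
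\begin{equation}\label{eq:ir}
\alpha( D(Q,t) ) \leq 2 q^{(d+1)/2},
\end{equation}
and the same exponent holds for odd $d$. Hart, Iosevich, Koh, and Rudnev \cite{hikr} showed that this exponent is sharp when $d$ is odd.

Whether it is sharp for even $d$ has remained open. It is not sharp if one asks only for a positive proportion of the distances. For that problem Chapman, Erdo\u{g}an, Hart, Iosevich, and Koh \cite{cehik} obtained the exponent $\frac43$ in the plane. Zhang \cite{z} and Pham, Shen, and Xue \cite{psx} recently obtained $\frac d2+\frac13$ in every even dimension; see \cite{pstx} for further work over prime fields. For a single prescribed distance, the largest examples we know of come from Murphy and Petridis \cite{mp}. They found sets of size $q^{4/3}$ in the hyperbolic plane that miss a distance, and these extend to sets of size $q^{d/2+1/3}$ in even dimension $d$.

\medskip

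The gap for the chromatic number is also large. For the sum of two squares, Vinh \cite{v} gave a lower bound of order $q^{1/2}$ and an upper bound of order $q$. A theorem of Alon, Krivelevich, and Sudakov \cite{aks} lowers the upper bound to $O(q/\log q)$ for either type of plane. Our main result determines both parameters within a factor of 2 for elliptic forms over fields of square order.

\begin{theorem}\label{th:main}
If $d \geq 2$ is even and $q$ is an even power of an odd prime, then
\[
q^{(d+1)/2} \leq \alpha ( D^-_{d,q} ) \leq 2q^{(d+1)/2}
\quad \mbox{and} \quad
\tfrac12 q^{(d-1)/2} \leq \chi ( D^-_{d,q} ) \leq q^{(d-1)/2}.
\]
Moreover, for each elliptic form on $\fq^d$ there is a set of $q^{(d+1)/2}$ points that misses at least $(\sqrt q-1)/2$ nonzero distances.
\end{theorem}

Thus the exponent in (\ref{eq:ir}) cannot be lowered in any even dimension. Together with \cite{z,psx}, this also shows that determining all distances and determining a positive proportion of them have different thresholds.

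For subfields of higher index we prove the following.

\begin{theorem}\label{th:general}
Let $d \geq 2$ be even and let $q=r^n$, where $r$ is an odd prime power. If $n \geq 2$, then
\[
\alpha( D^-_{d,q} ) \geq q^{d/2+1/n} \quad \mbox{and} \quad \chi( D^-_{d,q} ) \leq q^{d/2-1/n}.
\]
If $n \geq 3$, then the same bounds hold for $D^+_{d,q}$.
\end{theorem}

The hyperbolic case with $n=3$ is the example of \cite{mp}, and our proof of the hyperbolic case is a direct extension of it. Taking the largest proper subfield gives a statement about all forms, including the sum of squares.

\begin{corollary}
Let $q=p^s$, where $p$ is an odd prime and $s \geq 3$ is odd, and let $\ell$ be the least prime factor of $s$. If $d$ is even, then $\alpha(D(Q,t)) \geq q^{d/2+1/\ell}$ and $\chi(D(Q,t)) \leq q^{d/2-1/\ell}$ for every nondegenerate form $Q$ on $\fq^d$ and every $t \in \fq^*$.
\end{corollary}

The main idea comes from the work of Peng, Tait, and Timmons \cite{ptt} on the chromatic number of the Erd\H{o}s--R\'enyi polarity graph, which builds on Mubayi and Williford \cite{mw}. Their graph is defined by a parabola. They confine one coordinate to a subfield, so that its square is confined as well, and they color with images of the resulting independent sets under automorphisms. In extensions of odd degree they replace the subfield by polynomials of small degree in a generator. We carry this over from the parabola to the circle. For an elliptic form, the equation that remains asks a nonsquare to be a square, so the second coordinate can be left completely free. It is enough to do this in the plane.

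\begin{definition}
A \emph{$t$-free subgroup} for $Q$ is an additive subgroup $V$ of $\fq^d$ such that $Q(v) \neq t$ for all $v \in V$.
\end{definition}

\begin{theorem}\label{th:reduction}
Let $d$ be even, let $Q$ be a nondegenerate form on $\fq^d$, and let $Q_2$ be a nondegenerate binary form of the same type. For every additive subgroup $W$ of $\fq^2$ there is an additive subgroup $V$ of $\fq^d$ with $|V|=q^{d/2-1}|W|$ and $Q(V)=Q_2(W)$. If $W$ is $t$-free for $Q_2$, then
\[
\alpha(D(Q,t)) \geq q^{d/2-1}|W| \quad \mbox{and} \quad \chi(D(Q,t)) \leq q^{d/2+1}/|W|.
\]
\end{theorem}

Theorem \ref{th:main} does not decide whether (\ref{eq:ir}) is sharp for the sum of squares alone, because that form is hyperbolic when $q$ is a square. Our last result shows that the type really matters for constructions of this kind.

\begin{theorem}\label{th:hyperbolic}
Let $d \geq 2$ be even, let $q=r^2$ be odd, and let $Q$ be a hyperbolic form on $\fq^d$. If $V$ is an $\fr$-subspace of $\fq^d$ with $|V|=q^{(d+1)/2}$, then for every $t \in \fq^*$,
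\[
|\{ v \in V : Q(v)=t \}| \geq (r-2\sqrt r-3)\, r^{d-2}.
\]
In particular, $V$ determines every distance when $r \geq 11$.
\end{theorem}

Section 2 contains the reduction to the plane. The constructions for Theorems \ref{th:main} and \ref{th:general} are in Section 3, and Theorem \ref{th:hyperbolic} is proved in Section 4. We close with some remarks and an open problem.

\section{Proof of Theorem \ref{th:reduction}}

Adding a totally singular subspace is a standard device; see \cite{hikr}. Put $k=d/2-1$. By the classification of quadratic forms over $\fq$, there are coordinates $(u,v,z) \in \fq^k \times \fq^k \times \fq^2$ in which
\[
Q(u,v,z) = u \cdot v + Q_2(z).
\]
Let $V=\{ (u,0,z) : u \in \fq^k,\ z \in W \}$. This is a subgroup of order $q^k|W|$, and $Q(V)=Q_2(W)$.

Suppose that $W$ is $t$-free. Then $V$ is $t$-free. Two points in the same coset of $V$ differ by an element of $V$, so every coset is independent in $D(Q,t)$. The cosets therefore form a proper coloring with $q^d/|V|=q^{d/2+1}/|W|$ colors.

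\section{Proof of Theorems \ref{th:main} and \ref{th:general}}

We will use the following counts, which follow from Theorems 6.26 and 6.27 of \cite{ln}. Let $\eta$ be the quadratic character of $\fr$, with $\eta(0)=0$.

\begin{proposition}\label{pr:count}
Let $r$ be an odd prime power, and let $P$ be a quadratic form of rank $\rho \geq 1$ on $\fr^m$. Let $\Delta$ be the determinant of $P$ on a complement of its radical.

\noindent
(i) If $\rho$ is even, put $\varepsilon=1$ or $-1$ according as $P$ is hyperbolic or elliptic on that complement. Then $P=0$ has $r^{m-1}+\varepsilon(r-1)r^{m-1-\rho/2}$ solutions, and $P=b$ has $r^{m-1}-\varepsilon r^{m-1-\rho/2}$ solutions for each $b \neq 0$.

\noindent
(ii) If $\rho$ is odd, then for each $b \in \fr$ the equation $P=b$ has
\[
r^{m-1}+\eta\big( (-1)^{(\rho-1)/2} b \Delta \big) r^{m-(\rho+1)/2}
\]
solutions.
\end{proposition}

The next lemma is known \cite{bst,ir,mmst}. We include the proof to cover both types of form with the stated constant.

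\begin{lemma}\label{le:upper}
If $d$ is even, then $\alpha(D^{\pm}_{d,q}) \leq 2q^{(d+1)/2}$ and $\chi(D^{\pm}_{d,q}) \geq \frac12 q^{(d-1)/2}$.
\end{lemma}
\begin{proof}
Let $\varepsilon=\pm 1$ be the type of $Q$, let $B(x,y)=Q(x+y)-Q(x)-Q(y)$, and let $\psi$ be a nontrivial additive character of $\fq$. By Proposition \ref{pr:count}, the graph $D(Q,t)$ is regular of degree $k=q^{d-1}-\varepsilon q^{d/2-1}$, and $\sum_x \psi(sQ(x))=\varepsilon q^{d/2}$ for $s \neq 0$. Since it is a Cayley graph, its other eigenvalues are
\[
\lambda_{\xi} = \sum_{Q(x)=t} \psi(B(\xi,x)) = \frac1q \sum_{s \neq 0} \psi(-st) \sum_{x} \psi \big( sQ(x)+B(\xi,x) \big)
\]
for $\xi \neq 0$. Using $sQ(x)+B(\xi,x)=sQ(x+\xi/s)-Q(\xi)/s$, we get
\[
\lambda_{\xi} = \varepsilon q^{d/2-1} \sum_{s \neq 0} \psi \big( -st-Q(\xi)/s \big).
\]
By Weil's bound \cite[Theorem 5.45]{ln}, this Kloosterman sum has absolute value at most $2\sqrt q$. Hence $|\lambda_\xi| \leq \lambda := 2q^{(d-1)/2}$. Hoffman's bound \cite[Theorem 3.5.2]{bh} gives $\alpha \leq q^d \lambda/(k+\lambda)$, and $k+\lambda \geq q^{d-1}$. This proves the first inequality. The second follows from $\chi \geq q^d/\alpha$.
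\end{proof}

\subsection{$q$ a square}

Let $q=r^2$ and fix a nonsquare $\nu \in \fq$. The binary form $Q_2(x,y)=x^2-\nu y^2$ has no nontrivial zero, so it is elliptic.

\begin{theorem}\label{th:plane}
The subgroup $W=\fr \times \fq$ is $t$-free for $Q_2$ whenever $t \in \fr$ is not a square in $\fr$.
\end{theorem}
\begin{proof}
Suppose that $x^2-\nu y^2=t$ with $x \in \fr$ and $y \in \fq$. Then $c=x^2-t$ lies in $\fr$, and $c \neq 0$ by the choice of $t$. We have
\[
c^{(q-1)/2} = (c^{r-1})^{(r+1)/2} = 1,
\]
so $c$ is a nonzero square in $\fq$. But $c=\nu y^2$ is a nonsquare, a contradiction.
\end{proof}

\smallskip

Here $|W|=q^{3/2}$, and there are $(r-1)/2$ choices of $t$. By Theorem \ref{th:reduction}, every elliptic form on $\fq^d$ has a subgroup of order $q^{(d+1)/2}$ that misses all of these distances. The same theorem gives $\chi(D^-_{d,q}) \leq q^{(d-1)/2}$. Lemma \ref{le:upper} supplies the remaining two inequalities of Theorem \ref{th:main}.

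\subsection{$q$ a higher power}

Let $q=r^n$ with $n \geq 2$, and write $\fq=\fr(\theta)$. Every element of $\fq$ is then a unique polynomial in $\theta$ over $\fr$ of degree less than $n$.

\begin{theorem}\label{th:plane2}
Let $Q_2$ be a nondegenerate binary form over $\fq$. If $Q_2$ is hyperbolic, assume that $n \geq 3$. Then for some $t \in \fq^*$ there is a $t$-free subgroup for $Q_2$ of order $r^{n+1}$.
\end{theorem}
\begin{proof}
\textbf{Case 1}: $Q_2$ is elliptic.

Let $\tau : \fq \rightarrow \fr$ give the coefficient of $\theta^{n-1}$, and let $P=\tau \circ Q_2$. This is a quadratic form on $\fq^2$, viewed as a $2n$-dimensional space over $\fr$.

\smallskip
\noindent
\textbf{Claim}: $P$ is nondegenerate and elliptic.
\smallskip

Let $B$ be the bilinear form of $Q_2$. If $x \neq 0$, then $y \mapsto B(x,y)$ maps $\fq^2$ onto $\fq$, so $\tau(B(x,y)) \neq 0$ for some $y$. Thus $P$ is nondegenerate. The form $Q_2$ vanishes only at $0$ and takes each nonzero value $q+1$ times. Since $|\ker \tau|=r^{n-1}$, the number of zeros of $P$ is
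\[
1+(r^n+1)(r^{n-1}-1) = r^{2n-1}-(r-1)r^{n-1}.
\]
Proposition \ref{pr:count}(i) now proves the claim.

\smallskip

By the claim, there are $\fr$-coordinates $(u,v,z) \in \fr^{n-1} \times \fr^{n-1} \times \fr^2$ on $\fq^2$ in which $P=u \cdot v+P'(z)$, where $P'$ has no nontrivial zero. Let
\[
W=\{ (u,v,z) : v=0 \} \quad \mbox{and} \quad R=\{ (u,v,z) : v=0,\ z=0 \}.
\]
Then $|W|=r^{n+1}$ and $|R|=r^{n-1}$. If $w \in W$ and $Q_2(w) \in \ker \tau$, then $P(w)=0$, which forces $w \in R$. As $Q_2(w)=Q_2(-w)$, the form $Q_2$ takes at most $(r^{n-1}-1)/2$ nonzero values on $R$. There are $r^{n-1}-1>0$ nonzero elements in $\ker \tau$, so one of them is not a value of $Q_2$ on $W$.

\smallskip
\noindent
\textbf{Case 2}: $Q_2$ is hyperbolic.

We may assume that $Q_2(x,y)=xy$. Choose an irreducible polynomial $f \in \fr[X]$ of degree $n-1$, and put $t=f(\theta) \neq 0$. Let
\[
W=\{ (a(\theta),b(\theta)) : a,b \in \fr[X],\ \deg a \leq 1,\ \deg b \leq n-2 \},
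\]
a subgroup of order $r^{n+1}$. If $a(\theta)b(\theta)=t$, then $ab=f$, because both polynomials have degree less than $n$. This requires $\deg a=1$ and $\deg b=n-2 \geq 1$, contrary to the irreducibility of $f$.
\end{proof}

\smallskip

Since $r^{n+1}=q^{1+1/n}$, Theorem \ref{th:general} follows from Theorems \ref{th:plane2} and \ref{th:reduction}.

\section{Proof of Theorem \ref{th:hyperbolic}}

Throughout this section $q=r^2$, the form $Q$ is hyperbolic, and $V$ has dimension $d+1$ over $\fr$. We need one more estimate of Weil \cite[Theorem 5.41]{ln}.

\begin{proposition}[Weil]\label{pr:weil}
If $f \in \fr[X]$ has degree $3$, then $\left| \sum_{c \in \fr} \eta(f(c)) \right| \leq 2\sqrt r$.
\end{proposition}

The following lemma is the only place where the type of $Q$ is used.

\begin{lemma}\label{le:rank}
Let $\tau : \fq \rightarrow \fr$ be a nonzero $\fr$-linear map. The restriction of $\tau \circ Q$ to $V$ has rank at least $2$. If the rank is $2$, then this restriction is hyperbolic on a complement of its radical.
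\end{lemma}
\begin{proof}
As in the proof of Theorem \ref{th:plane2}, the form $\tau \circ Q$ is nondegenerate on the $2d$-dimensional $\fr$-space $\fq^d$. It is hyperbolic, because $Q$ vanishes on a subspace of $\fr$-dimension $d$. Take orthogonal complements with respect to $\tau \circ Q$. The radical of the restriction to $V$ is $V \cap V^{\perp}$, and $\dim V^{\perp}=d-1$. Hence the rank is at least $2$.

If the rank is $2$, then $V^{\perp} \subset V$, so $V^{\perp}$ is totally singular. By Witt's theorem it lies in a totally singular subspace $L$ of dimension $d$, and $L \subset (V^{\perp})^{\perp}=V$. The binary form induced on $V/V^{\perp}$ vanishes on the line $L/V^{\perp}$, so it is hyperbolic.
\end{proof}

\smallskip

Fix $t \in \fq^*$. Choose a basis $\tau_0,\tau_1$ of the $\fr$-linear maps $\fq \rightarrow \fr$ with $\tau_0(t)=0$ and $\tau_1(t)=1$. Let $P_i$ be the restriction of $\tau_i \circ Q$ to $V$. We must estimate
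\[
N = |\{ v \in V : P_0(v)=0,\ P_1(v)=1 \}|.
\]
Let $Z$ be the number of zeros of $P_0$. For $c \in \fr$, write the number of solutions of $P_1+cP_0=1$ as $r^d+e_c$. A vector with $P_0(v) \neq 0$ solves exactly one of these $r$ equations. A vector with $P_0(v)=0$ solves all of them if $P_1(v)=1$, and none otherwise. Therefore $\sum_c (r^d+e_c)=r^{d+1}-Z+rN$, that is,
\begin{equation}\label{eq:N}
rN = Z + \sum_{c \in \fr} e_c.
\end{equation}
By Lemma \ref{le:rank}, the form $P_0$ and all the forms $P_1+cP_0$ have rank at least $2$. Proposition \ref{pr:count} then gives $|e_c| \leq r^{d-1}$ for every $c$. It gives $|e_c| \leq r^{d-2}$ when $P_1+cP_0$ has rank at least $4$.

\smallskip
\noindent
\textbf{Case 1}: $P_0$ has rank $2$.

By Lemma \ref{le:rank} and Proposition \ref{pr:count}(i), we have $Z=2r^d-r^{d-1}$. Since $\sum_c e_c \geq -r^d$, equation (\ref{eq:N}) gives $rN \geq r^d-r^{d-1}$.

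\smallskip
\noindent
\textbf{Case 2}: $P_0$ has rank at least $3$, and either $P_0$ or some $P_1+cP_0$ has rank at least $4$.

Choose a $4$-dimensional subspace $U$ of $V$ on which the form of rank at least $4$ is nondegenerate. The determinant of $P_1+XP_0$ on $U$ is a polynomial in $X$ of degree at most $4$. It is not the zero polynomial, since either its coefficient of $X^4$ or one of its values is nonzero. So at most four of the forms $P_1+cP_0$ have rank less than $4$, and
\[
\sum_c e_c \geq -4r^{d-1}-r \cdot r^{d-2} = -5r^{d-1}.
\]
Proposition \ref{pr:count} also gives $Z \geq r^d-r^{d-1}$. Hence $rN \geq r^d-6r^{d-1}$.

\smallskip
\noindent
\textbf{Case 3}: $P_0$ has rank $3$, and every $P_1+cP_0$ has rank at most $3$.

Now $Z=r^d$. Choose a $3$-dimensional subspace $U$ of $V$ on which $P_0$ is nondegenerate, and let $f(X)$ be the determinant of $P_1+XP_0$ on $U$. This polynomial has degree exactly $3$. If $f(c) \neq 0$, then $P_1+cP_0$ has rank $3$ and $U$ is a complement of its radical. For such $c$, Proposition \ref{pr:count}(ii) gives $e_c=\eta(-f(c))r^{d-1}$. Each of the at most three roots of $f$ has $e_c \geq -r^{d-1}$. By Proposition \ref{pr:weil} and (\ref{eq:N}),
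\[
rN \geq r^d-(2\sqrt r+3)r^{d-1}.
\]

Since $2\sqrt r+3 \geq 6$, the last inequality holds in all three cases. Finally, $r-2\sqrt r-3=(\sqrt r-3)(\sqrt r+1)$ is positive for $r \geq 11$. This completes the proof of Theorem \ref{th:hyperbolic}.

\section{Concluding Remarks}

The planar construction has a geometric description. Let $q=r^2$ and view the points of $\fq^2$ as vectors over $\fr$. The equation $Q_2(w) \in \fr t$ defines an elliptic quadric in $PG(3,r)$; this model of the quadric is classical (see \cite{e}). The circle $Q_2=t$ covers only half of the points of the quadric. The subgroup in Theorem \ref{th:plane} is the tangent plane at one of the other points.

\medskip

The graph $D^-_{2,q}$ is $(q+1)$-regular and its nontrivial eigenvalues are at most $2\sqrt q$ in absolute value, so it is a Ramanujan graph. For square $q$, Theorem \ref{th:main} shows that it attains the spectral lower bound on the chromatic number within a factor of 2. We do not know the correct constant.

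\medskip

Theorem \ref{th:main} does apply to the sum of squares on certain hyperplanes. Let $q$ be a square, let $d$ be even, and let $a \in \fq^{d+1}$ be a vector for which $a \cdot a$ is a nonsquare. The restriction of $x_1^2+\dots+x_{d+1}^2$ to $a^{\perp}$ has nonsquare determinant, and $-1$ is a square, so this restriction is elliptic. Thus the $d$-dimensional space $a^{\perp}$ contains $q^{(d+1)/2}$ points that miss a nonzero distance in the usual sense.

\medskip

For the sum of squares on $\fq^d$ itself, with $d$ even, the best exponent valid for all odd $q$ still lies between $\frac d2+\frac13$ and $\frac d2+\frac12$. Theorem \ref{th:hyperbolic} suggests that the two types of form may have different thresholds.

\begin{problem}
Is there a constant $c>0$ such that $\alpha(D^+_{2,q})=O(q^{3/2-c})$ for all odd prime powers $q$?
\end{problem}

\end{document}
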